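\documentclass[leqno,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\P{{\bf P}}
\def\E{{\bf E}}
\def\bP{{\mathbb P}}
\def\bE{{\mathbb E}}
\def\Z{{\mathbb Z}}
\def\cK{{\mathcal K}}
\def\cT{{\mathcal T}}
\def\d{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\la}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ein}{Ein}

\title{\bf Critical branching random walks on $\Z^2$:\\ sharp local survival probabilities and the most occupied site}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u_n(x)$ be the probability that a critical branching lazy random walk on $\Z^2$ occupies the site $x$ at time $n$. Bai, Chen and Lin recently found its leading term for $\|x\|=O(\sqrt n)$. Assuming only that the offspring law has finite variance, we obtain an expansion of $u_n(x)$ in the whole range $\|x\|=o(n)$, and its order of magnitude at all other sites. The expansion contains a $\log\log$ term with the coefficient $2\log(4/3)$, and it gives an exact equivalent for the error in their theorem. We deduce a Yaglom theorem in the same range and a limit theorem for the number of occupied sites. Finally, we find the necessary and sufficient condition on the offspring law under which, given survival, the largest number of particles at one site is asymptotic to $\frac{5\sigma^2}{16\pi}(\log n)^2$, where $\sigma^2$ is the offspring variance. The condition is weaker than an exponential moment, so this closes the gap between the bounds $\log n$ and $(\log n)^2$ of Lalley and Zheng.

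\medskip
\noindent\textit{Keywords: Branching random walk, hitting probability, Yaglom theorem, thick points.}
\end{abstract}

\section{Introduction: background, motivation and main results}

\subsection{The planar critical branching random walk and its occupation statistics}

A single particle is placed at the origin of $\Z^2$ at time $0$. At each step, every particle is replaced by a random number of children with law $\mu$, and each child is displaced from its parent according to the uniform law $\nu$ on $\{e\in\Z^2:\|e\|\le1\}$. All these choices are independent. We write $\xi$ for a random variable with law $\mu$, and our standing assumption is
\begin{equation}\label{hyp}
\E[\xi]=1,\qquad \sigma^2:=\operatorname{Var}(\xi)\in(0,\infty).
\end{equation}
Three constants will be used throughout:
\[
\beta:=\frac{\sigma^2}{2},\qquad A:=\frac5{8\pi},\qquad \alpha:=A\beta=\frac{5\sigma^2}{16\pi}.
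\]
Let $Z_n(x)$ be the number of particles at $x$ at time $n$, and set
\[
Z_n:=\sum_xZ_n(x),\qquad R_n:=\#\{x:Z_n(x)\ge1\},\qquad V_n:=\max_xZ_n(x).
\]
By the theorems of Kolmogorov and Yaglom \cite[Chapter I]{AN}, $\P(Z_n\ge1)\sim1/(\beta n)$, and the law of $Z_n/(\beta n)$ given $\{Z_n\geq 1\}$ tends to $\mathrm{Exp}(1)$. The mean of $Z_n(x)$ is $P_n(x):=\nu^{*n}(x)$. Our main object is the local survival probability $u_n(x):=\P(Z_n(x)\ge1)$.

Two earlier works are closest to this one.
\begin{itemize}
\item Lalley and Zheng \cite{LZ} showed that, given survival, the order of $V_n$ is at least $\log n$, and at most $(\log n)^2$ if $\mu$ has an exponential moment. They also identified $n/\log n$ as the order of $R_n$, with full proofs for binary branching. In dimensions $d\ge3$ they proved a joint limit theorem for $Z_n$, $R_n$ and the numbers of sites of each multiplicity.
\item Bai, Chen and Lin \cite[Theorem 1.1]{BCL} proved that
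\begin{equation}\label{BCL}
\sup_x\Big|u_n(x)-\frac{P_n(x)}{\alpha\log n}\Big|=
\begin{cases}
o\big(n^{-1}(\log n)^{-1}\big)&\text{under \eqref{hyp}},\\
O\big(n^{-1}(\log n)^{-3/2+\eps}\big)&\text{if moreover }\E[\xi^3]<\infty.
\end{cases}
\end{equation}
For $\|x\|=O(\sqrt n)$, they showed that $Z_n(x)/(\alpha\log n)$ given $\{Z_n(x)\ge1\}$ is asymptotically $\mathrm{Exp}(1)$. From this they derived the limit law of the occupation number seen from a typical particle.
\end{itemize}
The bound \eqref{BCL} leaves open the true size of the error, and it does not determine the order of $u_n(x)$ when $\|x\|\gg\sqrt{n\log\log n}$. These works also leave open the limit law of $R_n$ and the order of $V_n$. We answer these four questions.

\subsection{Main results}

Call $(n,x)$ \emph{admissible} if $n\ge1$ and $P_n(x)>0$. Away from the diffusive scale, $\log n$ has to be replaced by
\[
\ell_n(x):=\log n-\Ein\Big(\frac{5\|x\|^2}{4n}\Big),\qquad\text{where }\ \Ein(z):=\int_0^1\frac{1-e^{-zw}}{w}\d w .
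\]
Since $\Ein(z)=\log(1+z)+O(1)$, we have $\ell_n(x)=\log\frac{n^2}{n+\|x\|^2}+O(1)$. Thus $\ell_n(x)\to\infty$ exactly when $n\to\infty$ and $\|x\|/n\to0$. The tail of $\mu$ enters through
\[
\Phi(t):=\frac1{\sigma^2}\sum_{k\ge2}k(k-1)\mu(k)\min(\log k,t).
\]
This function is nondecreasing and $o(t)$. It is bounded if and only if $\E[\xi^2\log^+\xi]<\infty$.

\begin{theorem}\label{thm:main}
Assume \eqref{hyp} and let $\kappa:=2\log(4/3)$. There is a constant $c_\mu$ such that, uniformly over admissible pairs, as $\ell=\ell_n(x)\to\infty$,
\begin{equation}\label{main}
\frac{P_n(x)}{u_n(x)}=\alpha\Big(\ell-\kappa\log\ell-(1+o(1))\Phi(\ell)\Big)+c_\mu .
\end{equation}
If $\E[\xi^2(\log^+\xi)^2]<\infty$, then more precisely
\begin{equation}\label{main2}
\frac{P_n(x)}{u_n(x)}=\alpha\big(\ell-\kappa\log\ell-\Phi(\infty)\big)+c_\mu+O\Big(\frac{\log\ell}{\ell}\Big).
\end{equation}
Under \eqref{hyp}, on any set of admissible pairs where $\ell_n(x)$ is bounded, $P_n(x)/u_n(x)$ lies between $1$ and a constant.
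\end{theorem}

\begin{corollary}\label{cor}
Under \eqref{hyp}, as $n\to\infty$,
\[
\sup_x\Big|u_n(x)-\frac{P_n(x)}{\alpha\log n}\Big|\sim\frac4{\sigma^2}\cdot\frac{\kappa\log\log n+\Phi(\log n)}{n(\log n)^2}.
\]
\end{corollary}

\begin{remark}
(a) The difference $P_n(x)/u_n(x)-\alpha(\ell-\kappa\log\ell)$ has a finite limit if $\E[\xi^2\log^+\xi]<\infty$, and tends to $-\infty$ otherwise. In the first case the error in \eqref{BCL} has exact order $\log\log n/(n(\log n)^2)$.

(b) If $\mu(k)\asymp k^{-3}(\log k)^{-1-\rho}$ with $0<\rho<1$, that error has order $n^{-1}(\log n)^{-1-\rho}$. So no power of $\log n$ can be gained in the first line of \eqref{BCL}.

(c) If $\|x\|=n^{\gamma+o(1)}$ with $\frac12\le\gamma<1$, then $u_n(x)\sim P_n(x)/(2(1-\gamma)\alpha\log n)$.
\end{remark}

The proof in \cite{BCL} uses the spinal decomposition. We work instead with the recursion satisfied by $u_n$, which is a discrete form of $\partial_tu=\Delta u-u^2$. The logarithmic decay for this equation in the plane is classical \cite{GV}. For branching Brownian motion, the first-order results are due to Fleischman \cite{Fl} and, by analytic methods, to Lee \cite{Lee}. Following a slowly varying total mass from scale to scale is the renormalization viewpoint of Bricmont, Kupiainen and Lin \cite{BKL}, and $\log\log$ corrections are a familiar feature of such marginal problems. For the probability that four-dimensional branching Brownian motion ever hits a distant ball, an expansion to all orders was obtained by Berestycki, Hutchcroft and Jego \cite{BHJ}. The main point here is to compare $u_n(x)/P_n(x)$ with the total mass at time $n^2/(n+\|x\|^2)$, when the bridge from $0$ to $x$ starts to feel its drift.

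The same argument controls the whole generating function of $Z_n(x)$. For single sites, this extends \cite[Theorem 1.4]{BCL} to its largest possible range. (That theorem also treats finite sets of sites, which we do not.)

\begin{theorem}\label{thm:yaglom}
Assume \eqref{hyp} and let $(n,x_n)$ be admissible. If $\|x_n\|=o(n)$, then under $\P(\cdot\,|Z_n(x_n)\ge1)$,
\[
\frac{Z_n(x_n)}{\alpha\,\ell_n(x_n)}\xrightarrow[n\to\infty]{\mathrm{(d)}}\mathrm{Exp}(1).
\]
If $\liminf\|x_n\|/n>0$, the conditional laws of $Z_n(x_n)$ are tight without normalization.
\end{theorem}

Next comes the planar counterpart of the joint limit theorem of \cite{LZ}. A related approximation of super-Brownian motion by neighborhoods of its support is due to Kallenberg \cite{Ka}. As there, the proof splits the population into clusters with a recent common ancestor.

\begin{theorem}\label{thm:range}
Assume \eqref{hyp}. Under $\P(\cdot\,|Z_n\ge1)$, the finite measure
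\[
\Pi_n:=\frac{\alpha\log n}{Z_n}\sum_{x:Z_n(x)\ge1}\delta_{Z_n(x)/(\alpha\log n)}
\]
converges weakly, in probability, to $\mathrm{Exp}(1)$. In particular, with $Y$ of law $\mathrm{Exp}(1)$,
\[
\Big(\frac{Z_n}{n},\frac{R_n\log n}{n}\Big)\xrightarrow[n\to\infty]{\mathrm{(d)}}\Big(\frac{\sigma^2}{2}Y,\frac{8\pi}5Y\Big).
\]
\end{theorem}

Our last result concerns the extreme values. Let $\Theta_n(a):=\#\{x:Z_n(x)\ge a\alpha(\log n)^2\}$.

\begin{theorem}\label{thm:max}
Assume \eqref{hyp}.
\begin{enumerate}
\item[(i)] For all $a\in(0,1)$ and $\eps>0$, we have $\P(\Theta_n(a)\ge n^{1-a-\eps}\,|\,Z_n\ge1)\to1$.
\item[(ii)] The convergence $V_n/(\log n)^2\to\alpha$ holds in $\P(\cdot\,|Z_n\ge1)$-probability if and only if
\begin{equation}\label{H}
\E\big[e^{t\sqrt\xi}\big]<\infty\qquad\text{for every }t<(5\alpha)^{-1/2}.
\end{equation}
In that case $\log\Theta_n(a)/\log n\to1-a$ in the same sense, for every $a\in(0,1)$.
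\end{enumerate}
\end{theorem}

This is an analogue of the Erd\H os--Taylor conjecture on the most visited site of planar random walk, proved by Dembo, Peres, Rosen and Zeitouni \cite{DPRZ}. Thick points of four-dimensional branching Brownian motion, accumulated over all times, are studied in \cite{BHJ}. Our upper bound refines the exponential moment comparison of \cite[Section 2]{LZ}. Our lower bound combines a moment inequality (Lemma \ref{lem:mom}) with an induction over finitely many scales, in the manner of Bolthausen, Deuschel and Giacomin \cite{BDG}.

Section \ref{sec:prelim} collects estimates on random walk bridges and on the offspring generating function. Theorem \ref{thm:main} and its corollary are proved in Section \ref{sec:main}, Theorems \ref{thm:yaglom} and \ref{thm:range} in Section \ref{sec:yaglom}, and Theorem \ref{thm:max} in Section \ref{sec:max}. No result of \cite{BCL} or \cite{LZ} is used in the proofs.

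\section{Preliminaries}\label{sec:prelim}

The constants $c,C$, and those implicit in $\lesssim$ and $O(\cdot)$, depend only on $\mu$ and on parameters declared to be fixed.

\subsection{Bridges of the planar random walk}

Under $\bP$, let $(S_k)$ be the random walk from $0$ with step law $\nu$. Put $\bP^{n,x}:=\bP(\cdot\,|S_n=x)$ and
\[
z_k(y):=\frac{5\|y\|^2}{4k},\qquad p_k(y):=\frac5{4\pi k}e^{-z_k(y)},\qquad g_k(y):=1+\frac{\|y\|^2}{k},\qquad \la t:=1+|\log t|.
\]
We use the standard bounds
\begin{equation}\label{llt}
|P_k(y)-p_k(y)|\lesssim k^{-2},\qquad P_k(y)\lesssim k^{-1}e^{-c\|y\|^2/k}.
\end{equation}
The first is \cite[(2.5)]{LL}. The second follows from the first and Hoeffding's inequality, by cutting the walk at time $\lfloor k/2\rfloor$. In particular, for each fixed $p$,
\begin{equation}\label{basic}
\bE[P_k(S_k)]=P_{2k}(0)=\frac Ak+O(k^{-2}),\qquad g_k^pP_k\lesssim\frac1k .
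\end{equation}
For admissible $(n,x)$, define
\[
N=N_n(x):=\lceil n/g_n(x)\rceil,\qquad h_n(x):=\log(2n/N)-\Ein(z_n(x)).
\]
As $\|x\|\le n$, we have $n/g_n(x)\ge1/2$. Hence
\begin{equation}\label{N}
1\le N\le n,\qquad \tfrac12g_n(x)\le\frac nN\le g_n(x),\qquad h_n(x)=\ell_n(x)+\log2-\log N=O(1).
\end{equation}
For a sequence $F=(F_k)_{k\geq 1}$ of functions on $\Z^2$, set
\[
\cK_{n,x}(F):=\sum_{k=1}^n\Big(\bE^{n,x}[F_k(S_k)]-\ind{k\le N}\bE[F_k(S_k)]\Big).
\]

\begin{lemma}\label{lem:bridge}
Uniformly over admissible $(n,x)$, the following hold.
\begin{enumerate}
\item[(a)] $\sum_y|\bP^{n,x}(S_k=y)-P_k(y)|\lesssim\sqrt{k/N}$ for $1\le k\le N$.
\item[(b)] $\bE^{n,x}[1/g_k(S_k)]\lesssim N/k$ for $1\le k\le n$.
\item[(c)] $\cK_{n,x}\big((P_k)_{k\ge1}\big)=A\,h_n(x)+O(N^{-1/5})$.
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{app}. By (a) and (b), if $|F_k|\le c_k/(kg_k)$ for all $k$, then
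\begin{equation}\label{K}
\sum_{k=1}^n\Big|\bE^{n,x}[F_k(S_k)]-\ind{k\le N}\bE[F_k(S_k)]\Big|\lesssim\sum_{k=1}^n\frac{c_k}k\min\Big(\frac kN,\frac Nk\Big)^{1/2}.
\end{equation}
The right-hand side is $O(1)$ when $c_k=\la{k/N}^p$ with $p$ fixed. In particular,
\begin{equation}\label{green}
\sum_{k=1}^n\big|\bE^{n,x}[P_k(S_k)]-\ind{k\le N}P_{2k}(0)\big|\lesssim1 .
\end{equation}

\subsection{The offspring generating function}

For $s\in[0,1]$ let $\phi(s):=\E[(1-s)^\xi]-1+s$. Let $\hat\xi$ have the law $\P(\hat\xi=k)=k(k-1)\mu(k)/\sigma^2$, so that $\Phi(t)=\E[\min(\log\hat\xi,t)]$. Taylor's formula gives
\[
\phi(s)=\beta s^2(1-\eta(s)),\qquad \eta(s):=\E\big[\eta^{(\hat\xi)}(s)\big],\qquad \eta^{(m)}(s):=1-2\int_0^1(1-t)(1-ts)^{m-2}\d t .
\]
The function $\eta$ is nondecreasing, takes values in $[0,1]$, and tends to $0$ at $0$. Also, $\phi$ is convex and $\phi(1)=\mu(0)\in(0,1)$. Therefore
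\begin{equation}\label{phi}
\mu(0)s^2\le\phi(s)\le\min(\beta s^2,\mu(0)s).
\end{equation}

\begin{lemma}\label{lem:J}
The function $J(L):=\int_0^L\eta(e^{-t})\d t$ satisfies $|J-\Phi|\le5$. If $\E[\xi^2(\log^+\xi)^2]<\infty$, then $\eta(e^{-t})=O(t^{-2})$.
\end{lemma}

\begin{proof}
For $m\ge2$ we have $\eta^{(m)}(s)\le ms$ and $1-\eta^{(m)}(s)\le\frac2{(m-1)s}\le\frac4{ms}$. So
\[
\int_0^\infty\big|\eta^{(m)}(e^{-t})-\ind{t\le\log m}\big|\d t\le5,
\]
and the first claim follows by averaging over $m=\hat\xi$. For the second, use $\eta(e^{-t})\le e^{-t/2}+\P(\log\hat\xi>t/2)$.
\end{proof}

\section{Local survival probability: proof of Theorem \ref{thm:main}}\label{sec:main}

For $\theta\in(0,1]$, with the convention $0^0=1$, set
\[
v_k(y):=1-\E\big[(1-\theta)^{Z_k(y)}\big],\qquad \bar v_k:=\nu*v_{k-1},\qquad M_k:=\sum_yv_k(y).
\]
When $\theta=1$ we have $v_k=u_k$. The branching property at time $1$ gives
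\begin{equation}\label{rec}
v_0=\theta\delta_0,\qquad v_k=\bar v_k-\phi(\bar v_k).
\end{equation}
In particular $v_k\le\bar v_k\le P_{k-j}*v_j$ for $0\le j<k$, and so $\bar v_k\le P_k$. On the support of $P_k$, define
\[
r_k:=v_k/P_k,\qquad \bar r_k:=\bar v_k/P_k,\qquad F_k:=\phi(\bar v_k)/P_k=\bar r_k-r_k,
\]
and let $F_k:=0$ elsewhere. Iterating \eqref{rec} yields $v_n=\theta P_n-\sum_{k\le n}P_{n-k}*\phi(\bar v_k)$. Hence
\[
r_n(x)=\theta-\sum_{k\le n}\bE^{n,x}[F_k(S_k)],\qquad M_N=\theta-\sum_{k\le N}\bE[F_k(S_k)].
\]
Subtracting, we obtain the identity on which the proof rests:
\begin{equation}\label{key}
r_n(x)=M_N-\cK_{n,x}(F),\qquad N=N_n(x).
\end{equation}
All estimates in Steps 1 and 2 are uniform in $\theta\in(0,1]$.

\medskip
\noindent\textbf{Step 1. The mass varies slowly.}
Let $\Delta_k:=M_{k-1}-M_k=\sum_y\phi(\bar v_k(y))$. By \eqref{phi},
\[
\Delta_k\le M_{k-1}\min\big(\mu(0),\beta\|\bar v_k\|_\infty\big)\le M_{k-1}\min(\mu(0),C/k).
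\]
So $M_{\lfloor k/2\rfloor}\lesssim M_k$. Taking $j=\lfloor k/2\rfloor$ in $\bar v_k\le P_{k-j}*v_j$, we get
\begin{equation}\label{sup}
\|\bar v_k\|_\infty\lesssim\frac{M_k}k,\qquad 0\le\frac1{M_k}-\frac1{M_{k-1}}=\frac{\Delta_k}{M_kM_{k-1}}\lesssim\frac1k .
\end{equation}
Thus $|M_j-M_k|\lesssim M_jM_k|\log(j/k)|$ for all $j,k\ge1$. As $M_j\le1$, it follows that
\begin{equation}\label{slow}
M_j\lesssim M_k\la{j/k},\qquad|M_j-M_k|\lesssim M_k^2\la{j/k}^2 .
\end{equation}

Moreover $M_k\to0$ uniformly in $\theta$. By monotonicity it suffices to treat $\theta=1$. Suppose that $\inf_k M_k=2\eps>0$, and choose $K$ with $\bP(\|S_k\|>K\sqrt k)\le\eps$ for all $k$. Then $\bar v_k$ has mass at least $\eps$ in the ball of radius $K\sqrt k$. By \eqref{phi} and the Cauchy--Schwarz inequality, $\inf_k k\Delta_k>0$. This contradicts $\sum_k\Delta_k\le1$.

\medskip
\noindent\textbf{Step 2. The spatial profile.}
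We apply \eqref{key} three times, with increasingly precise information on $F$.

First, $0\le F_k\le\beta\bar v_k\lesssim M_k/k$. Drop the terms $k>N$ in \eqref{key}, and use Lemma \ref{lem:bridge}(a) and \eqref{slow}:
\[
r_n(x)\le M_N+C\sum_{k\le N}\frac{M_k}k\sqrt{k/N}\lesssim M_N .
\]
By \eqref{N}, $\la{k/N_k(y)}\le g_k(y)$. Hence $r_k\lesssim M_kg_k$ by \eqref{slow}. The same bound holds for $\bar r_k$, because $v_k\ge(1-\mu(0))\bar v_k$.

Second, we now have
\begin{equation}\label{F}
F_k\le\beta\bar r_k^2P_k\lesssim M_k^2g_k^2P_k\lesssim\frac{M_k^2}{kg_k}.
\end{equation}
So \eqref{key}, \eqref{K} and \eqref{slow} give $|r_n(x)-M_N|\lesssim M_N^2$. Using \eqref{slow} and \eqref{F} again,
\begin{equation}\label{second}
|r_k-M_k|+|\bar r_k-M_k|\lesssim M_k^2g_k^2,\qquad|\bar r_k^2-M_k^2|\lesssim M_k^3g_k^3 .
\end{equation}

Third, let $\eta_k:=\eta(\|P_k\|_\infty)$. By \eqref{llt}, $\eta_k\le\eta(1/k)$ for large $k$. Since $F_k=\beta(1-\eta(\bar v_k))\bar r_k^2P_k$, \eqref{second} implies
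\begin{equation}\label{F2}
|F_k-\beta M_k^2P_k|\lesssim\frac{M_k^2(M_k+\eta_k)}{kg_k}.
\end{equation}
By \eqref{slow}, we may therefore apply \eqref{K} to the functions $F_k-\beta M_N^2P_k$, with
\[
c_k=CM_N^2(M_N+\eta_k)\la{k/N}^3 .
\]
The terms $k<\sqrt N$ contribute $O(M_N^2N^{-1/5})$. For the other terms $\eta_k\le\eta(N^{-1/2})$, if $N$ is large. With Lemma \ref{lem:bridge}(c), we find
\[
r_n(x)=M_N-\alpha M_N^2h_n(x)+O(M_N^2\eps_N),\qquad\eps_N:=M_N+\eta(N^{-1/2})+N^{-1/5}.
\]
As $M_N\to0$ and $h_n(x)$ is bounded, for large $N$ this reads
\begin{equation}\label{profile}
\frac1{r_n(x)}=\frac1{M_N}+\alpha h_n(x)+O(\eps_N).
\end{equation}

Next, $\Delta_k=\bE[F_k(S_k)]$. So \eqref{F2}, \eqref{basic} and \eqref{sup} give
\begin{equation}\label{mass1}
\frac1{M_k}-\frac1{M_{k-1}}=\frac\alpha k\big(1+O(M_k+\eta_k+1/k)\big).
\end{equation}
Summing and using \eqref{profile}, we obtain, uniformly in $\theta$, as $k\to\infty$ and $\ell_n(x)\to\infty$ respectively,
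\begin{equation}\label{first}
\frac1{M_k}=\frac1\theta+(\alpha+o(1))\log k,\qquad\frac{P_n(x)}{v_n(x)}=\frac1\theta+(\alpha+o(1))\ell_n(x).
\end{equation}

\medskip
\noindent\textbf{Step 3. The mass equation to second order.}
For the rest of this section $\theta=1$, so that $M_k\sim1/(\alpha\log k)$. Let $k$ be large, and put $\delta_k:=1/\log k+\eta(k^{-1/5})$. We claim that, on the support of $P_k$,
\begin{equation}\label{square}
\frac{\bar r_k^2}{M_k^2}=1+2\alpha M_k\big(\Ein(z_k)-\log2\big)+O(M_k\delta_kg_k^6).
\end{equation}
If $\|y\|>k^{3/4}$, then $\delta_kg_k(y)\ge1$, and \eqref{square} follows from \eqref{second}. If $\|y\|\le k^{3/4}$, then $N=N_k(y)\ge\sqrt k/2$. Hence $\eps_N\lesssim\delta_k$, and \eqref{mass1} gives
\[
\frac1{M_k}-\frac1{M_N}=\alpha\log(k/N)+O(\delta_kg_k).
\]
Inserting this in \eqref{profile},
\[
X:=\frac1{r_k}-\frac1{M_k}=\alpha\big(\log2-\Ein(z_k)\big)+O(\delta_kg_k).
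\]
In particular $|X|\lesssim g_k$. By \eqref{second}, $r_k/M_k-1=-r_kX=-M_kX+O(M_k^2g_k^3)$. By \eqref{F}, replacing $r_k$ by $\bar r_k$ changes this ratio by $O(M_k/k)$. Squaring proves \eqref{square}.

Multiply \eqref{square} by $P_k^2$ and sum over $\Z^2$. By \eqref{llt} and a Riemann sum approximation,
\[
\sum_yP_k(y)^2\Ein(z_k(y))=\frac Ak\int_0^\infty2e^{-2z}\Ein(z)\d z+O(k^{-3/2}).
\]
By Fubini's theorem the integral equals $\int_0^1\frac{\d w}{2+w}=\log\frac32$. Since $2(\log\frac32-\log2)=-\kappa$, we obtain
\begin{equation}\label{L2}
\sum_y\bar v_k(y)^2=\frac{AM_k^2}k\big(1-\kappa\alpha M_k+O(M_k\delta_k)\big).
\end{equation}
Write $\Delta_k=\beta(1-e_k)\sum_y\bar v_k(y)^2$, where
\[
e_k:=\frac{\sum_y\eta(\bar v_k(y))\bar v_k(y)^2}{\sum_y\bar v_k(y)^2}.
\]
For fixed $\eps>0$, the sites where $\bar v_k<k^{-1-\eps}$ contribute at most $k^{-1-\eps}$ to \eqref{L2}. Therefore
\begin{equation}\label{ek}
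\eta(k^{-1-\eps})-O(k^{-\eps/2})\le e_k\le\eta(1/k)\le\delta_k .
\end{equation}
As $M_{k-1}/M_k=1+O(M_k/k)$, we arrive at
\begin{equation}\label{mass2}
\frac1{M_k}-\frac1{M_{k-1}}=\frac\alpha k\big(1-e_k-\kappa\alpha M_k+O(M_k\delta_k)\big).
\end{equation}

\medskip
\noindent\textbf{Step 4. Summation.}
Write $t=\log k$. Summing \eqref{mass1} gives $|1/M_k-\alpha t|\lesssim\log t+J(t)$. Hence $\alpha M_k=1/t+O((\log t+J(t))/t^2)$. Also $\eta(e^{-t/5})\le5J(t)/t$ by monotonicity. So \eqref{mass2} becomes
\begin{equation}\label{mass3}
\frac1{M_k}-\frac1{M_{k-1}}=\frac\alpha k\Big(1-\frac\kappa t-e_k+O\Big(\frac{\log t+J(t)}{t^2}\Big)\Big).
\end{equation}
We sum this up to $N$, and write $L=\log N$.

If $\Phi(\infty)<\infty$, then $J$ is bounded by Lemma \ref{lem:J}, and the last two terms in \eqref{mass3} give convergent series. Thus, for some constant $c'$,
\begin{equation}\label{Mfin}
\frac1{M_N}=\alpha(L-\kappa\log L)+c'+O\Big(\frac{\log L}L+\int_L^\infty\eta(e^{-t})\d t\Big).
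\end{equation}

If $\Phi(\infty)=\infty$, then \eqref{ek} shows that, for each $\eps>0$,
\[
\frac{J(L)}{1+\eps}-O(1)\le\sum_{k\le N}\frac{e_k}k\le J(L)+O(1).
\]
Moreover $\int_1^LJ(t)t^{-2}\d t=o(J(L))$ by dominated convergence. So in this case
\begin{equation}\label{Minf}
\frac1{M_N}=\alpha\big(L-\kappa\log L-(1+o(1))\Phi(L)\big).
\end{equation}

Now insert \eqref{Mfin} or \eqref{Minf} into \eqref{profile}. By \eqref{N}, we have $L+h_n(x)=\ell+\log2$, $\log L=\log\ell+O(1/\ell)$ and $\Phi(L)=\Phi(\ell)+O(1)$. This proves \eqref{main}. In the first case $c_\mu=c'+\alpha\log2+\alpha\Phi(\infty)$, and the additive $o(1)$ has the stated form because $\Phi(\infty)>0$. In the second case any $c_\mu$ will do.

If $\E[\xi^2(\log^+\xi)^2]<\infty$, Lemma \ref{lem:J} shows that $\eps_N$ and the integral in \eqref{Mfin} are $O(1/L)$. This gives \eqref{main2}.

Finally, classify pairs of particles by their last common ancestor. This gives $\E[Z_n(x)^2]=P_n(x)+\sigma^2\sum_{k\le n}(P_{n-k}*P_k^2)(x)$. By the Cauchy--Schwarz inequality and \eqref{green},
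\[
1\le\frac{P_n(x)}{u_n(x)}\le1+\sigma^2\sum_{k\le n}\bE^{n,x}[P_k(S_k)]\lesssim1+\log N,
\]
which is the last assertion of Theorem \ref{thm:main}.\qed

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{second} and \eqref{basic}, $\|u_n-M_nP_n\|_\infty\lesssim n^{-1}(\log n)^{-2}$. By \eqref{Mfin} and \eqref{Minf},
\[
M_n-\frac1{\alpha\log n}\sim\frac{\kappa\log\log n+\Phi(\log n)}{\alpha(\log n)^2}.
\]
It remains to note that $\|P_n\|_\infty\sim\frac5{4\pi n}=\frac{4\alpha}{\sigma^2n}$.
\end{proof}

\section{Yaglom theorems: proofs of Theorems \ref{thm:yaglom} and \ref{thm:range}}\label{sec:yaglom}

\begin{proof}[Proof of Theorem \ref{thm:yaglom}]
Suppose that $\ell=\ell_n(x_n)\to\infty$. Fix $\lambda>0$ and take $\theta=1-e^{-\lambda/(\alpha\ell)}$. Applying \eqref{first} with this $\theta$ and with $\theta=1$,
\[
1-\E\big[e^{-\lambda Z_n(x_n)/(\alpha\ell)}\,\big|\,Z_n(x_n)\ge1\big]=\frac{v_n(x_n)}{u_n(x_n)}=\frac{1+(\alpha+o(1))\ell}{1/\theta+(\alpha+o(1))\ell}\longrightarrow\frac\lambda{1+\lambda}.
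\]
This is the first claim. If $\liminf\|x_n\|/n>0$, the conditional mean $P_n(x_n)/u_n(x_n)$ is bounded, by Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
Fix $\lambda\in(0,\infty]$. Put $\theta=1-e^{-\lambda/(\alpha\log n)}$, $m=\lfloor n/(\log n)^3\rfloor$ and
\[
W_k:=\sum_x\big(1-(1-\theta)^{Z_k(x)}\big).
\]
Then $0\le W_k\le Z_k$ and $\E[W_k]=M_k$. The descendants of each particle of generation $n-m$ define a copy of $(W_m,Z_m)$. Let $\widetilde W$ be the sum of these copies of $W_m$.

The map $j\mapsto1-(1-\theta)^j$ is subadditive, so $W_n\le\widetilde W$. By \eqref{sup} and \eqref{first},
\[
\E|\widetilde W-W_n|=M_m-M_n\lesssim\frac{\log\log n}{(\log n)^2}.
\]
Given generation $n-m$, the variable $\widetilde W-M_mZ_n$ is a sum of $Z_{n-m}$ independent copies of the centered variable $W_m-M_mZ_m$. Hence
\[
\E\big[(\widetilde W-M_mZ_n)^2\big]\le\E[Z_m^2]=1+\sigma^2m .
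\]
Conditioning on $\{Z_n\ge1\}$ multiplies these two bounds by $O(n)$. So $W_n-M_mZ_n=o(n/\log n)$ in conditional probability.

By \eqref{first}, $\alpha M_m\log n\to(1+1/\lambda)^{-1}$. By Yaglom's theorem, $n/Z_n$ is conditionally tight. Thus
\[
\int(1-e^{-\lambda r})\,\Pi_n(\mathrm dr)=\frac{\alpha W_n\log n}{Z_n}\longrightarrow\frac1{1+1/\lambda}
\]
in conditional probability. The case $\lambda=\infty$ says that the total mass $\alpha R_n\log n/Z_n$ tends to $1$, which gives the joint limit. The other cases then say that the Laplace transform of $\Pi_n$ tends to $1/(1+\lambda)$. Every subsequence has a further subsequence along which, after coupling, these limits hold almost surely for $\lambda=\infty$ and all rational $\lambda$. The weak convergence follows.
\end{proof}

\section{The most occupied site: proof of Theorem \ref{thm:max}}\label{sec:max}

In this section $L:=\log n$. Given $T\ge0$, let $T_j:=\max(jL,T)$. We \emph{prune} the process as follows: a particle of generation $n-j$ with more than $T_j$ children loses all of them. Its offspring is then distributed as $\xi_j:=\xi\ind{\xi\le T_j}$.

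For $0\le s\le t\le n$, start the pruned process from one particle at the origin in generation $n-t$. Let $Y_{s,t}(x)$ be the sum of $P_s(x-y)$ over the positions $y$ of its descendants in generation $n-s$, counted with multiplicity. Thus $\E[Y_{s,t}(x)]\le P_t(x)$, and $Y_{0,n}(x)$ is the pruned version of $Z_n(x)$. We have
\begin{equation}\label{Yrec}
Y_{s,s}=P_s,\qquad Y_{s,j}(x)\overset{\mathrm{(d)}}=\sum_{i=1}^{\xi_j}Y^{(i)}_{s,j-1}(x-X_i)\quad(j>s),
\end{equation}
with independent copies $Y^{(i)}$ and independent steps $X_i$ of law $\nu$.

In the next three lemmas, the times $s<t$ depend on $n$ in such a way that
\[
\tau:=\log\frac t{\max(s,1)}\sim\delta L\qquad\text{for some fixed }\delta\in(0,1].
\]

\subsection{Moment estimates}

\begin{lemma}\label{lem:exp}
Fix $\gamma\in(0,1)$. Suppose either that $T=0$, or that \eqref{H} holds, $(s,t)=(0,n)$ and $T=5\alpha L^2/\gamma$. Then, uniformly in $x$,
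\[
\E\big[e^{\gamma Y_{s,t}(x)/(\alpha\tau)}\big]-1\le(1+o(1))\frac\gamma{1-\gamma}\cdot\frac{P_t(x)}{\alpha\tau}.
\]
\end{lemma}

\begin{proof}
Fix $\eps>0$ with $(1+\eps)\gamma<1$. Put $\beta':=(1+\eps)\beta$ and $\theta:=\gamma/(\alpha\tau)$, and define $m_j$ for $s\le j\le t$ by
\[
\frac1{m_j}:=\frac1{\theta(1+L^{-1/2})}-\beta'\sum_{s<i\le j}P_{2i}(0).
\]
By \eqref{basic}, for large $n$ this sequence is positive and increasing, with $m_t\sim\theta/(1-(1+\eps)\gamma)=O(1/L)$.

We first check that, for large $n$ and all $s<j\le t$,
\begin{equation}\label{dom}
\E\Big[\binom{\xi_j}2\exp\big(\xi_jm_{j-1}\|P_j\|_\infty\big)\Big]\le\beta'.
\end{equation}
If $T_j=jL$, the exponent is at most $C\min(\xi/L,1)$. Otherwise we are in the second case of the lemma, and $j=O(L)$. Then $m_{j-1}\sim\gamma/(\alpha L)$, $\|P_j\|_\infty\le1/5$ and $\xi_j\le\sqrt{T\xi}$. So the exponent is at most
\[
\min\Big(C\xi/L,\ (1+o(1))\sqrt{\gamma\xi/(5\alpha)}\Big).
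\]
These bounds do not depend on $j$. Since $\E\binom\xi2=\beta$, dominated convergence gives \eqref{dom}, using \eqref{H} in the second case.

Let $w_j(x):=\E[e^{\theta Y_{s,j}(x)}]-1$ and $\bar w_j:=\nu*w_{j-1}$. We show by induction that $w_j\le m_jP_j$. For $j=s$ we have $w_s\le(e^\theta-1)P_s\le m_sP_s$. Suppose the bound holds before time $j$. For $s<i\le j$ we then have $\bar w_i\le m_{i-1}P_i$. By \eqref{Yrec}, Taylor's formula and \eqref{dom},
\[
w_i=\E[(1+\bar w_i)^{\xi_i}]-1\le\bar w_i+\beta'm_{i-1}^2P_i^2 .
\]
If $P_j(x)=0$, then $w_j(x)=0$. Otherwise, iterating the last inequality and using \eqref{green},
\[
\frac{w_j(x)}{P_j(x)}\le e^\theta-1+\beta'\sum_{s<i\le j}m_{i-1}^2\bE^{j,x}[P_i(S_i)]\le\theta+O(L^{-2})+\beta'\sum_{s<i\le j}m_{i-1}^2P_{2i}(0).
\]
Here $\theta+O(L^{-2})\le m_s$ for large $n$, and $\beta'm_{i-1}^2P_{2i}(0)\le m_i-m_{i-1}$. So the right-hand side is at most $m_j$, which completes the induction. As $\eps$ is arbitrary, the lemma follows.
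\end{proof}

The matching lower bound holds for moments of growing order. It comes from Jensen's inequality under the bridge measure.

\begin{lemma}\label{lem:mom}
Let $T=0$. Uniformly for $\|x\|\le L\sqrt t$ and $1\le k\le L^2$,
\[
\frac{\E[Y_{s,t}(x)^k]}{k!}\ge(1-o(1))P_t(x)\big((1-o(1))\alpha\tau\big)^{k-1}.
\]
\end{lemma}

\begin{proof}
Let $\lambda_j:=\prod_{s<i\le j}\E[\xi_i]$. Since $\sum_{i\ge1}\E[\xi;\xi>iL]\le\E[\xi^2]/L$, we have $1-o(1)\le\lambda_t\le\lambda_j\le1$. Put
\[
\beta_*:=\lambda_t\,\E\binom{\xi_1}2=\beta-o(1),\qquad s':=\max(s,\lceil L^2\rceil),\qquad\rho:=\beta\|P_{s'}\|_\infty=O(L^{-2}).
\]
On the support of $P_j$, define
\[
H_j(x):=\beta_*\sum_{s'<i\le j}\bE^{j,x}[P_i(S_i)].
\]
Consider the convex functions $\Psi_1:=1$ and $\Psi_k(r):=(r-(k-2)\rho)_+^{k-1}$ for $k\ge2$. They satisfy
\begin{equation}\label{Psi}
\Psi_k(r+d)\le\Psi_k(r)+d\sum_{i=1}^{k-1}\Psi_i(r)\Psi_{k-i}(r),\qquad r\ge0,\quad 0\le d\le\rho .
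\end{equation}
This is clear for $k\le2$. For $k\ge3$, let $r':=(r-(k-3)\rho)_+$. Then $\Psi_k'\le(k-1)(r')^{k-2}$ on $[r,r+\rho]$, while each product in the sum is at least $(r')^{k-2}$.

Let $q_{k,j}(x):=\E[Y_{s,j}(x)^k]/k!$. We claim that, on the support of $P_j$,
\begin{equation}\label{q}
q_{k,j}\ge\lambda_jP_j\,\Psi_k(H_j)\qquad\text{for all }k\ge1\text{ and }s\le j\le t .
\end{equation}
For $j=s$ this holds because $H_s=0$. For $j>s$, put $\bar q_k:=\nu*q_{k,j-1}$. Expand the $k$-th power in \eqref{Yrec}, and keep only the terms involving one or two children:
\[
q_{k,j}\ge\E[\xi_j]\,\bar q_k+\E\binom{\xi_j}2\sum_{i=1}^{k-1}\bar q_i\,\bar q_{k-i}.
\]
Let $r:=\bE^{j,x}[H_{j-1}(S_{j-1})]$ and $d:=\beta_*P_j(x)\ind{j>s'}\le\rho$. By the Markov property, $H_j(x)=r+d$. The induction hypothesis and Jensen's inequality give $\bar q_i(x)\ge\lambda_{j-1}P_j(x)\Psi_i(r)$ for every $i$. Since $\lambda_{j-1}^2\E\binom{\xi_j}2\ge\lambda_j\beta_*$, it follows that
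\[
q_{k,j}(x)\ge\lambda_jP_j(x)\Big(\Psi_k(r)+d\sum_{i=1}^{k-1}\Psi_i(r)\Psi_{k-i}(r)\Big).
\]
By \eqref{Psi}, this proves \eqref{q}.

If $\|x\|\le L\sqrt t$, then $N_t(x)\ge t/(1+L^2)$. So \eqref{green} gives $H_t(x)\ge\beta_*A\tau-O(\log L)$. As $k\rho=O(1)$, the lemma follows from \eqref{q}.
\end{proof}

\subsection{Passing from one scale to the next}

\begin{lemma}\label{lem:step}
Let $T=0$. Let $(x_i)$ be a finite family of sites, repetitions allowed, with $\|x_i\|\le L\sqrt t$. Let the $Y_i$ be independent, with $Y_i$ distributed as $Y_{s,t}(x_i)$. Put $D:=\sum_iP_t(x_i)$ and $D':=\sum_iY_i$. For fixed $0<b<b'$, the following hold uniformly in the family.
\begin{enumerate}
\item[(a)] If $D\ge L^{-6}$, then $\P(D'\ge\alpha b^2L^2)\ge n^{-25b^2/\delta-o(1)}$.
\item[(b)] If $D\ge\alpha b^2L^2-1$, then $\P(D'\ge\alpha b'^2L^2)\ge n^{-(b'-b)^2/\delta-o(1)}$.
\end{enumerate}
\end{lemma}

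\begin{proof}
Removing members of the family decreases $D'$, and each removal lowers $D$ by at most $1/5$.

(a) We may assume $L^{-6}\le D\le1$. Let $k:=\lceil6b^2L/\delta\rceil$, and let $n$ be large. Lemma \ref{lem:exp} gives $\E[e^{D'/(2\alpha\tau)}]\le2$. From this and Lemma \ref{lem:mom},
\[
\E[D'^{2k}]\le2\,(2k)!\,(2\alpha\tau)^{2k},\qquad\E[D'^k]\ge\sum_i\E[Y_i^k]\ge L^{-8}k!\,(\alpha\tau/2)^k .
\]
By the Paley--Zygmund inequality and $(2k)!\le4^kk!^2$,
\[
\P\big(D'^k\ge\tfrac12\E[D'^k]\big)\ge\tfrac18L^{-16}64^{-k}.
\]
On this event, $D'\ge(1-o(1))k\alpha\tau/(2e)\ge\alpha b^2L^2$. Since $6\log64<25$, (a) follows.

(b) We use the tilting argument of the G\"artner--Ellis theorem. We may assume $D=\alpha b^2L^2+O(1)$. Let $X:=D'/(\alpha\tau)$. Expanding the exponential and using Lemma \ref{lem:mom}, we see that Lemma \ref{lem:exp} is an asymptotic equality for $\|x\|\le L\sqrt t$. Its right-hand side tends to $0$ uniformly. Hence
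\[
\frac1L\log\E[e^{\gamma X}]\longrightarrow\Lambda(\gamma):=\frac{b^2}\delta\cdot\frac\gamma{1-\gamma},\qquad0<\gamma<1 .
\]
Take $b''>b'$ and $\gamma=1-b/b''$, so that $\Lambda'(\gamma)=b''^2/\delta$. Under the law tilted by $e^{\gamma X}$, Chernoff's bound shows that $X/L\to\Lambda'(\gamma)$ in probability. Undoing the tilt,
\[
\P(D'\ge\alpha b'^2L^2)\ge n^{\Lambda(\gamma)-\gamma\Lambda'(\gamma)-o(1)}=n^{-(b''-b)^2/\delta-o(1)}.
\]
Now let $b''\downarrow b'$.
\end{proof}

\subsection{The lower bound}

We prove part (i) of Theorem \ref{thm:max}. Fix $a'\in(a,1)$ and an integer $K\ge3$ such that $\delta:=1/K$ satisfies $a'(1-9\delta/5)^2\ge a$. Let $t_i:=\lfloor n^{1-i\delta}\rfloor$ for $1\le i<K$, and $t_K:=0$. Prune the process with $T=0$, but only from generation $n-t_1$ on, and call the result $\widetilde Z$. Set
\[
D_i(x):=\sum_y\widetilde Z_{n-t_i}(y)P_{t_i}(x-y),\qquad b_i:=\sqrt{a'}\,\delta\,(i-9/5),
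\]
\[
\cT_1:=\{x:D_1(x)\ge L^{-5}\},\qquad\cT_i:=\{x:D_i(x)\ge\alpha b_i^2L^2\}\quad(2\le i\le K).
\]
The levels are chosen so that $25b_2^2/\delta=(b_{i+1}-b_i)^2/\delta=a'\delta$. Since $D_K(x)\le Z_n(x)$ and $b_K^2\ge a$, we have $\Theta_n(a)\ge|\cT_K|$.

We work under $\P':=\P(\cdot\,|Z_{n-t_1}\ge1)$. This suffices, because $\P(\cdot\,|Z_n\ge1)\le(1+o(1))\P'$. We show by induction on $i$ that
\begin{equation}\label{ind}
\P'\big(|\cT_i|\ge n^{1-a'\delta(i-1)-\eps}\big)\to1\qquad\text{for every }\eps>0 .
\end{equation}
Taking $i=K$ and $a'$ close to $a$ then gives (i).

\emph{The case $i=1$.} Let $\chi$ be the indicator of the set occupied at time $n-t_1$. Then $\chi*P_{t_1}\le\min(1,D_1)$. Summing over $\Z^2$,
\[
R_{n-t_1}\le|\cT_1|+CnL^2\cdot L^{-5}+\sum_{\|x\|>L\sqrt n}D_1(x).
\]
The last sum has $\P'$-mean $O(n)\,\bP(\|S_n\|>L\sqrt n)=o(1)$. By Theorem \ref{thm:range}, $R_{n-t_1}\ge n/L^2$ with probability tending to one. This proves \eqref{ind} for $i=1$.

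\emph{From $i$ to $i+1$.} Condition on the process up to generation $n-t_i$. By Markov's inequality and the induction hypothesis, we may assume that $Z_{n-t_i}\le n^2$ and that the event in \eqref{ind} holds.

Say that a particle of $\widetilde Z_{n-t_i}$ is \emph{near} $x$ if it lies within distance $L\sqrt{t_i}$ of $x$. By \eqref{llt}, the other particles contribute at most $Cn^2e^{-cL^2}$ to $D_i(x)$. For $x\in\cT_i$, let $I_x$ be the indicator that the descendants of the particles near $x$ contribute at least $\alpha b_{i+1}^2L^2$ to $D_{i+1}(x)$. Then $|\cT_{i+1}|\ge U:=\sum_{x\in\cT_i}I_x$.

Apply Lemma \ref{lem:step} with $(s,t)=(t_{i+1},t_i)$, using (a) if $i=1$ and (b) otherwise. For large $n$, the conditional mean $\bar U$ of $U$ satisfies
\[
\bar U\ge n^{1-a'\delta i-2\eps}.
\]
If $\|x-x'\|>2L\sqrt{t_i}$, then $I_x$ and $I_{x'}$ depend on disjoint families of subtrees, so they are conditionally independent. The conditional variance of $U$ is therefore at most $CL^2t_i\bar U$. By Chebyshev's inequality, the conditional probability that $U<\bar U/2$ is at most
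\[
CL^2t_i/\bar U\le CL^2n^{-(1-a')\delta i+2\eps}.
\]
This tends to $0$ for small $\eps$, which completes the induction.\qed

\subsection{The upper bound and the necessity of \eqref{H}}

Assume \eqref{H}. Fix $\gamma\in(0,1)$, and prune the whole process with $T=5\alpha L^2/\gamma$. Every generation has mean size $1$. So the probability that pruning removes anything is at most
\[
\sum_{j=1}^n\P(\xi>T_j)\le L^2\,\P(\xi>T)+n\,\P(\xi>L^3).
\]
This is $o(1/n)$, by \eqref{H} with $\sqrt{\gamma/(5\alpha)}<t<(5\alpha)^{-1/2}$. For any $a>0$, Lemma \ref{lem:exp} gives
\[
\sum_x\P\big(Y_{0,n}(x)\ge a\alpha L^2\big)\le\frac{\sum_x\big(\E[e^{\gamma Y_{0,n}(x)/(\alpha L)}]-1\big)}{n^{\gamma a}-1}\lesssim n^{-\gamma a}.
\]
Divide by $\P(Z_n\ge1)\asymp1/n$, and take $\gamma$ close to $1$. Markov's inequality yields
\[
\P\big(\Theta_n(a)\ge n^{1-a+\eps}\,\big|\,Z_n\ge1\big)\to0\qquad\text{for all }a,\eps>0 .
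\]
For $a>1$, this says that $V_n<a\alpha L^2$ with conditional probability tending to one. Together with (i), we obtain both limits in (ii).

Conversely, suppose that \eqref{H} fails. Then there are $0<t'<t''<(5\alpha)^{-1/2}$ such that $\P(\xi\ge k)\ge e^{-t'\sqrt k}$ for infinitely many $k$. For these $k$ take $n=\lceil e^{t''\sqrt k}\rceil$, so that $n\P(\xi\ge k)\to\infty$.

Condition on $\{Z_{n-1}\ge1\}$. By Yaglom's theorem, with probability tending to one some particle of generation $n-1$ has at least $k$ children. The same holds given $\{Z_n\ge1\}$. These children occupy at most five sites, so
\[
V_n\ge\frac k5\sim\frac{(\log n)^2}{5t''^2}.
\]
As $1/(5t''^2)>\alpha$, the ratio $V_n/(\log n)^2$ does not tend to $\alpha$. The proof of Theorem \ref{thm:max} is complete.\qed

\appendix
\section{Appendix}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:bridge}]
Write $\omega:=x/n$ and $z:=z_n(x)$. By \eqref{N}, $\|\omega\|^2\le2/N$. If $\|x\|^2>n$, then also $\|\omega\|^2\ge1/(2N)$.

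\emph{Part (b).} If $\|x\|^2\le n$, then $N\ge n/2$ and there is nothing to prove. Suppose $\|x\|^2>n$. Under $\bP^{n,x}$ the increments are exchangeable and have a fixed sum, so their covariances are nonpositive. Hence $\bE^{n,x}\|S_k-k\omega\|^2\le k$, and
\[
\bP^{n,x}\big(\|S_k\|\le k\|\omega\|/2\big)\le\frac4{k\|\omega\|^2}\le\frac{8N}k .
\]
On the complementary event, $1/g_k(S_k)\le8N/k$.

\emph{A tilted local limit theorem.} Part (a) is trivial for bounded $N$. So is (c), by \eqref{N} and \eqref{green}, whose proof uses only (a) and (b). We may therefore assume that $N$ is large, so that $\omega$ is small.

By the inverse function theorem, there is an exponential tilt $\nu^\omega$ of $\nu$ with mean $\omega$, and $\nu^\omega/\nu=1+O(\|\omega\|)$. Let $P_j^\omega$ be its convolution powers. Tilting does not change the bridge, so
\begin{equation}\label{tilt}
\bP^{n,x}(S_k=y)=P_k^\omega(y)\frac{P^\omega_{n-k}(x-y)}{P_n^\omega(x)}.
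\end{equation}
For $\zeta\in[-\pi,\pi]^2$, the characteristic function of the centered tilted step has modulus at most $e^{-c\|\zeta\|^2}$. It equals $e^{-\|\zeta\|^2/5}+O(\|\omega\|\|\zeta\|^2+\|\zeta\|^3)$. Its $j$-th power thus differs from $e^{-j\|\zeta\|^2/5}$ by at most $Cj(\|\omega\|\|\zeta\|^2+\|\zeta\|^3)e^{-cj\|\zeta\|^2}$. Fourier inversion gives, uniformly in $y$,
\begin{equation}\label{tllt}
P_j^\omega(y)=p_j(y-j\omega)+O\big(j^{-1}(j^{-1/2}+N^{-1/2})\big).
\end{equation}
In particular $P_n^\omega(x)=p_n(0)(1+O(N^{-1/2}))$.

\emph{Part (a).} We may assume $k\le N/2$. By \eqref{tllt}, the fraction in \eqref{tilt} equals
\[
1+O\big(N^{-1/2}+k/n+\|y-k\omega\|^2/n\big).
\]
So the law of $S_k$ under the bridge is at $\ell^1$-distance $O(N^{-1/2}+k/n)$ from $P_k^\omega$. The relative entropy of $\nu^\omega$ with respect to $\nu$ is $O(\|\omega\|^2)$. By Pinsker's inequality, $\|P_k^\omega-P_k\|_1\lesssim\sqrt k\,\|\omega\|\lesssim\sqrt{k/N}$.

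\emph{Part (c).} Let $G_k:=\bE^{n,x}[P_k(S_k)]$ and $m:=\lfloor\sqrt N\rfloor$. By (a), $\sum_{k\le m}|G_k-P_{2k}(0)|\lesssim N^{-1/4}$. By \eqref{basic}, $\sum_{m<k\le N}P_{2k}(0)=A\log(N/m)+O(1/m)$. It thus suffices to prove
\begin{equation}\label{goal}
\sum_{m<k\le n}G_k=A\big(\log(2n/m)-\Ein(z)\big)+O(N^{-1/5}).
\end{equation}
Since $p_s^2=\frac As\,p_{s/2}$, the Gaussian analogue of $G_k$ is
\[
G(s):=\int_{\mathbb R^2}\frac{p_s(y)^2p_{n-s}(x-y)}{p_n(x)}\d y=\frac As\cdot\frac{p_{n-s/2}(x)}{p_n(x)}=\frac{2nA}{s(2n-s)}\exp\Big(\!-\frac{zs}{2n-s}\Big).
\]
The last expression is decreasing on $(0,n]$, and is at most $2A/s$.

The indices $k>n-m$ contribute $O(m/n)=O(N^{-1/2})$ to both $\sum G_k$ and $\sum G(k)$. Indices $k>N^2$ occur only if $\|x\|^2>n$, in which case $z/n\gtrsim1/N$. For them $G_k+G(k)\lesssim N/k^2$, by (b) and \eqref{basic}. So they contribute $O(1/N)$.

Now let $m<k\le\min(N^2,n-m)$. By \eqref{tilt},
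\[
P_n^\omega(x)\,G_k=\sum_yP_k(y)P_k^\omega(y)P_{n-k}^\omega(x-y).
\]
Replace the three factors, one at a time, by their Gaussian approximations \eqref{llt} and \eqref{tllt}. A factor with time index $j\in\{k,n-k\}$ changes by $O(N^{-1/4}/j)$ uniformly. Before and after replacement, it has sum $O(1)$ and supremum $O(1/j)$. The total error is therefore $O(N^{-1/4}/(k(n-k)))$.

The resulting product is a multiple of a Gaussian density in $y$ with variance at least $cm$. By Poisson summation, its sum equals its integral up to a factor $1+O(e^{-cm})$. The Gaussian bridge does not depend on the drift $\omega$. Dividing by $P_n^\omega(x)$, we obtain
\[
|G_k-G(k)|\lesssim N^{-1/4}\Big(\frac1k+\frac1{n-k}\Big).
\]
There are at most $N^2$ such indices, so these errors add up to $O(N^{-1/4}\log N)$.

Finally, substitute $w=s/(2n-s)$ and put $w_0:=m/(2n-m)$. Then
\[
\sum_{m<k\le n}G(k)=A\int_{w_0}^1e^{-zw}\frac{\d w}w+O(1/m)=A\big(\log(1/w_0)-\Ein(z)\big)+O(1/m+zw_0).
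\]
Here $zw_0\lesssim m\|\omega\|^2\lesssim N^{-1/2}$ and $\log(1/w_0)=\log(2n/m)+O(N^{-1/2})$. This proves \eqref{goal}.
\end{proof}

\end{document}
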